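\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,a4wide,amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lm}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\1}{{\bf 1}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Gs}{\Gamma^*_\beta}
\newcommand{\Gh}{\hat\Gamma_\beta}

\begin{document}

\title{A short proof of the rates of convergence for\\ confidence sets with expected sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A confidence set answers a multiclass classification problem with several labels. Denis and Hebiri build such a set, of prescribed expected size, by minimizing a convex empirical risk and then choosing a threshold from unlabeled data. They prove a rate of convergence under a margin condition. We give a short and self-contained proof of their theorem. Since the level sets of a score are nested, the distance from the estimator to the oracle is at most its error in size plus twice the distance obtained at one deterministic threshold. The first quantity is controlled by Chebyshev's inequality and the second by convexity of the loss. The proof gives explicit constants, and it bounds the Hamming distance to the oracle, which dominates the excess risk.
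\end{abstract}

\section{Introduction}

When several of the $K$ classes of a classification problem are plausible for the same input, it is reasonable to predict a set of labels. Denis and Hebiri~\cite{DH} fix the expected size $\beta$ of this set and seek the smallest probability of missing the true label. Their estimator $\Gh$ thresholds a score $\hat f$. The score is fitted on $n$ labeled observations, and the threshold on $N$ unlabeled ones. Their main result (Theorem~2, in the numbering of the arXiv version) bounds the excess risk of $\Gh$ by an approximation term plus a multiple of
\[
K\left(\frac{\log M_n}{n}\right)^{\alpha/(\alpha+s)}+\frac{K}{\sqrt N}.
\]
Here $M_n$ is a covering number, $\alpha$ is a margin exponent, and $s$ depends on the loss.

The original proof passes through an intermediate set of size exactly $\beta$. An exact formula for the excess risk of this set is split into two parts, according to the position of the score relative to two thresholds. One part requires a self-bounding inequality derived from the margin condition, and each part is optimized separately. The intermediate set is then compared with $\Gh$ by a probability integral transform for mixtures, a dyadic peeling and Hoeffding's inequality.

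We replace this construction by one deterministic inequality. Let $d$ be the expected cardinality of the symmetric difference, and let $\theta$ be the threshold at which the optimal score yields the oracle $\Gs$. Then
\begin{equation}\label{eq:key}
|\text{excess risk of }\Gh|\;\le\; d(\Gh,\Gs)\;\le\;|\text{size of }\Gh-\beta|+2\,d\big(\{\hat f\ge\theta\},\Gs\big).
\end{equation}
The first term on the right is the error of a monotone statistic, for which a variance bound at a single point suffices. The second term involves no estimated threshold. Hence we need no intermediate set, excess risk formula, self-bounding step, integral transform or peeling. Passing from the risk to $d$ costs nothing in the final bound, because $\alpha/(\alpha+s)$ is exactly the exponent that the margin condition gives for $d$.

\bigskip
\noindent{\it Related works:}
The closest work is~\cite{DH}, and we know of no other proof of its theorem. Two of our ingredients come from it. First, in the proof of its Theorem~1, the mass between two thresholds is written as a difference of sizes and bounded by truncation. This treats one part of the excess risk there. Our observation is that this idea, applied to $\Gh$ itself and in the distance $d$, treats the whole error. Second, our Lemma~\ref{lm:erm} keeps the variance bound and the net of its Lemma~5. We replace Bernstein's inequality and the integration of tails by one exponential moment, a standard device (see~\cite[Section~5]{vE}). The convexity step in Proposition~\ref{prop:fixed} is the usual one for surrogate losses~\cite{Zh,BJM,YW}.

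The distance $d$ is the Hamming risk studied by Chzhen, Denis and Hebiri~\cite{CDH}. They obtain minimax rates for plug-in rules under H\"older smoothness, with constants that may depend on $K$, through an intermediate set and a comparison of thresholds. Lorieul, Joly and Shasha~\cite{LJS} prove plug-in regret bounds and the consistency of strongly proper losses. Cl\'emen\c{c}on and Vayatis~\cite{CV} treat binary classification with a mass constraint, using uniform deviations of empirical distribution functions. Comparisons of level sets also appear in the analysis of conformal highest-density sets~\cite{Ohn}, and we claim no novelty for~\eqref{eq:key} as a fact about nested sets. None of the results of these papers is assumed below.

\bigskip
\noindent{\it Notation:}
The pair $(X,Y)$ takes values in $\mathcal X\times\mathcal Y$, where $\mathcal Y=\{1,\dots,K\}$, and $p_k(x)=\mathbb P(Y=k\mid X=x)$. Let $\mu$ be the product of the law of $X$ and the counting measure on $\mathcal Y$; its total mass is $K$. We regard $p$, and any measurable score $f=(f_1,\dots,f_K):\mathcal X\to\mathbb R^K$, as real functions of $(x,k)$, and write $\|f\|_\infty=\sup_{x,k}|f_k(x)|$. Likewise, a confidence set $\Gamma:\mathcal X\to2^{\mathcal Y}$ is identified with $\{(x,k):k\in\Gamma(x)\}$. Its risk and its size are
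\[
\cR(\Gamma)=\mathbb P(Y\notin\Gamma(X))=1-\int_\Gamma p\,d\mu,
\qquad
\cI(\Gamma)=\mathbb E|\Gamma(X)|=\mu(\Gamma).
\]
The Hamming distance is $d(\Gamma,\Gamma')=\mu(\Gamma\,\triangle\,\Gamma')$. The symbols $\mathbf P$ and $\E$ refer to the samples.

\bigskip
\noindent{\it Organization of the paper:}
Section~\ref{sec:sets} states the deterministic comparison. Section~\ref{sec:erm} bounds its two terms and states the theorem, and Section~\ref{sec:concl} concludes. All proofs are in the Appendix.

\section{Confidence sets and Hamming distance}\label{sec:sets}

\subsection{Definition of the oracle}

Fix $\beta\in(0,K)$. We always assume the following.
\begin{itemize}
\item[{\bf(A1)}] {\it Each $p_k(X)$ has a continuous distribution function.}
\end{itemize}
The function $G(t)=\mu(p\ge t)$ is then continuous and nonincreasing, with $G(0)=K$ and $G(1)=0$. Hence $\tau=G^{-1}(\beta)=\inf\{t:G(t)\le\beta\}$ satisfies $G(\tau)=\beta$.

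\begin{definition}[\cite{DH}]
The oracle $\beta$-set is $\Gs=\{p\ge\tau\}$. The excess risk of a confidence set $\Gamma$ is $\Delta\cR(\Gamma)=\cR(\Gamma)-\cR(\Gs)$.
\end{definition}

The oracle has size $\beta$. It maximizes $\int_\Gamma(p-\tau)\,d\mu$, so its risk is the smallest among sets of that size.

\subsection{Comparison with the oracle}

\begin{proposition}\label{prop:nested}
Let $\Gamma$ and $A$ be confidence sets with $\Gamma\subset A$ or $A\subset\Gamma$. Then
\[
|\Delta\cR(\Gamma)|\le d(\Gamma,\Gs)\le|\cI(\Gamma)-\beta|+2\,d(A,\Gs).
\]
\end{proposition}

Two upper level sets of the same score are always nested. To study a level set of nearly the right size, we may therefore move its threshold wherever we like, even to a value that depends on the unknown distribution.

\section{Empirical risk minimization}\label{sec:erm}

\subsection{$\phi$-risk and calibration}

Let $\phi:\mathbb R\to\mathbb R$ be convex and let $Z_k=2\,\1_{\{Y=k\}}-1$. The $\phi$-risk of a score $f$ is
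\[
R_\phi(f)=\mathbb E\sum_{k=1}^K\phi(Z_kf_k(X))=\int Q_f\,d\mu,
\qquad\text{where}\quad Q_f=p\,\phi(f)+(1-p)\,\phi(-f).
\]
For a real number $\theta$, $Q_\theta$ corresponds to the constant score $\theta$. As in~\cite{DH}, $f^*$ is a minimizer of $R_\phi$ over all scores, with finite risk, and $\Delta R_\phi(f)=R_\phi(f)-R_\phi(f^*)$. The next assumption consists of the conditions on $\phi$ in~\cite[Theorem~1]{DH}, where $\theta$ is written $-\delta^*$.
\begin{itemize}
\item[{\bf(C)}] {\it There are $\theta\in\mathbb R$, $c_0>0$ and $s\ge1$ such that, up to $\mu$-null sets,
\[
\Gs=\{f^*\ge\theta\}\qquad\text{and}\qquad|p-\tau|^s\le c_0\,(Q_\theta-Q_{f^*}).
\]}
\end{itemize}

\begin{proposition}\label{prop:fixed}
Under {\rm(C)}, for every score $f$ and every $t>0$,
\[
d(\{f\ge\theta\},\Gs)\le\mu(|p-\tau|\le t)+c_0\,t^{-s}\Delta R_\phi(f).
\]
\end{proposition}

By (A1), the first term tends to $0$ with $t$. Propositions~\ref{prop:nested} and~\ref{prop:fixed} thus already give the consistency result~\cite[Theorem~1]{DH}: if $\Delta R_\phi(\hat f_n)\to0$ in probability, so does the excess risk of an upper level set of $\hat f_n$ of size $\beta$.

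\subsection{Data-driven procedure}

Let $\mathcal D_n=\{(X_i,Y_i)\}_{i\le n}$ consist of independent copies of $(X,Y)$. Let $X'_1,\dots,X'_N$ be independent copies of $X$, independent of $\mathcal D_n$. Given a convex class $\cF$ of scores, let $\bar f$ minimize $R_\phi$ over $\cF$, and let $\hat f$ minimize over $\cF$ the empirical risk
\[
\hat R_\phi(f)=\frac1n\sum_{i=1}^n\sum_{k=1}^K\phi(Z^i_kf_k(X_i)),\qquad Z_k^i=2\,\1_{\{Y_i=k\}}-1.
\]
As in~\cite{DH}, these minimizers are taken to exist, with $\hat f$ measurable, and ties are excluded:
\begin{itemize}
\item[{\bf(A2)}] {\it Given $\mathcal D_n$, each $\hat f_k(X)$ has a continuous distribution function.}
\end{itemize}

\begin{definition}[\cite{DH}]
The empirical $\beta$-set is
\[
\Gh=\{(x,k):\hat G(\hat f_k(x))\le\beta\},
\qquad\text{where}\quad
\hat G(t)=\frac1N\sum_{i=1}^N\sum_{k=1}^K\1_{\{\hat f_k(X'_i)\ge t\}}.
\]
\end{definition}

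\begin{proposition}\label{prop:size}
Under {\rm(A2)}, $\;\E\,|\cI(\Gh)-\beta|\le2K/\sqrt N$.
\end{proposition}

In particular, we recover the control of the mean size in~\cite[Proposition~5]{DH}.

\subsection{Rates of convergence}

The remaining hypotheses are the margin condition and the regularity of the loss.
\begin{itemize}
\item[{\bf(M)}] {\it There are $\alpha,c_2>0$ such that $\mathbb P(0<|p_k(X)-\tau|\le t)\le c_2t^\alpha$ for all $k$ and all $t>0$.}
\item[{\bf(R)}] {\it There are $B,L,c_1>0$ such that $\|f\|_\infty\le B$ on $\cF$, $\phi$ is $L$-Lipschitz on $[-B,B]$, and
\[
\frac{R_\phi(f)+R_\phi(g)}2-R_\phi\Big(\frac{f+g}2\Big)\ge c_1\int(f-g)^2\,d\mu\qquad\text{for all }f,g\in\cF.
\]}
\end{itemize}
The last inequality is the condition $\delta(\varepsilon)\ge c_1\varepsilon^2$ of~\cite{DH} on the modulus of convexity, which we need only on $\cF$. Let $M_n$, assumed finite, be the least number of closed $\|\cdot\|_\infty$-balls of radius $1/n$ that cover $\cF$.

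\begin{theorem}\label{th:main}
Assume {\rm(A1), (A2), (C), (M)} and {\rm(R)}. Set
\[
\gamma=\frac{\alpha}{\alpha+s},\qquad
\kappa=\max\Big\{2LB,\frac{L^2}{c_1}\Big\},\qquad
r_n=\inf_{f\in\cF}\Delta R_\phi(f)+\frac{K(2\kappa\log M_n+6L)}{n}.
\]
Then
\begin{equation}\label{eq:main}
\E\,|\Delta\cR(\Gh)|\le\E\,d(\Gh,\Gs)\le2(c_0+c_2)\,K^{1-\gamma}\,r_n^{\gamma}+\frac{2K}{\sqrt N}.
\end{equation}
In particular, if $M_n\ge2$, then with $C=2(c_0+c_2)\max\{1,2\kappa+9L\}^\gamma$,
\begin{equation}\label{eq:DH}
\E\,|\Delta\cR(\Gh)|\le C\,K^{1-\gamma}\left\{\inf_{f\in\cF}\Delta R_\phi(f)+\frac{K\log M_n}{n}\right\}^{\gamma}+\frac{2K}{\sqrt N}.
\end{equation}
\end{theorem}

Inequality~\eqref{eq:DH} is Theorem~2 of~\cite{DH}, with its absolute constant $C'$ equal to $2$. The constant written $C(B,L,s,\alpha)$ there also absorbs $c_0,c_1,c_2$, which enter through Lemmas~3 and~5 of that paper.

\begin{remark}
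The condition $M_n\ge2$ is implicit in~\cite{DH}, where a term $3KL/n$ is absorbed into $K\log(M_n)/n$. It cannot be dropped from~\eqref{eq:DH}. Take $K=2$, $\beta=1$, $X$ uniform on $[-1,1]$, $p_1(x)=(1+x)/2$, $\phi(z)=(1-z)^2$ and $\cF=\{x\mapsto(x+a,-x-a):|a|\le1/n\}$. The assumptions hold with $\theta=0$, $s=2$ and $\alpha=1$. Moreover $f^*\in\cF$ and $M_n=1$, so the right side of~\eqref{eq:DH} vanishes as $N\to\infty$. The fitted parameter $\hat a$ is the projection of $\frac1n\sum_i(Z^i_1-X_i)$ onto $[-1/n,1/n]$, and is almost surely nonzero. The set $A=\{\hat f\ge0\}$ has size $1$ and excess risk $\hat a^2/4$, and $\E\,d(\Gh,A)=\E|\cI(\Gh)-1|\le4/\sqrt N$. So the left side tends to $\E\,\hat a^2/4>0$. Inequality~\eqref{eq:main} covers this degenerate case too.
\end{remark}

\section{Conclusion}\label{sec:concl}

The rate of Denis and Hebiri holds for the Hamming distance, and in that distance the estimation of the threshold separates from the estimation of the score. Not knowing the threshold costs at most a factor $2$ and an additive term $2K/\sqrt N$. Only Lemma~\ref{lm:erm} below uses the fact that $\hat f$ minimizes an empirical risk. Thus~\eqref{eq:main} holds for any score built from $\mathcal D_n$ that satisfies (A2), with $r_n$ replaced by any positive upper bound on $\E\,\Delta R_\phi(\hat f)$.

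\section{Appendix}

\subsection{Technical lemma}

\begin{lm}\label{lm:erm}
Under {\rm(R)}, $\;\E\,\Delta R_\phi(\hat f)\le r_n$.
\end{lm}

\begin{proof}
For $f\in\cF$, define
\begin{gather*}
h_f=\sum_{k=1}^K\big[\phi(Z_kf_k(X))-\phi(Z_k\bar f_k(X))\big],\qquad
m_f=\mathbb E\,h_f=R_\phi(f)-R_\phi(\bar f),\\
W_f=m_f-2\big(\hat R_\phi(f)-\hat R_\phi(\bar f)\big).
\end{gather*}
The score $(f+\bar f)/2$ belongs to $\cF$, so its $\phi$-risk is at least $R_\phi(\bar f)$. Hence (R) gives $c_1\int(f-\bar f)^2d\mu\le m_f/2$. By the Lipschitz property and the Cauchy--Schwarz inequality,
\[
|h_f|\le2KLB\le\kappa K,\qquad
\mathbb E\,h_f^2\le KL^2\int(f-\bar f)^2d\mu\le\kappa K\,m_f/2.
\]
Put $\lambda=1/(\kappa K)$. Since $e^{-u}\le1-u+u^2$ for $|u|\le1$, we get $\mathbb E\,e^{-\lambda h_f}\le1-\lambda m_f/2\le e^{-\lambda m_f/2}$. By independence,
\begin{equation}\label{eq:mgf}
\E\,e^{n\lambda W_f/2}=\big(e^{\lambda m_f/2}\,\mathbb E\,e^{-\lambda h_f}\big)^n\le1.
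\end{equation}
Choose $g_1,\dots,g_{M_n}\in\cF$, one in each ball of a minimal cover. Every $f\in\cF$ is within $2/n$ of some $g_j$, and $|W_f-W_{g_j}|\le3KL\|f-g_j\|_\infty$. As $\hat R_\phi(\hat f)\le\hat R_\phi(\bar f)$, it follows that
\[
m_{\hat f}\le W_{\hat f}\le\frac{6KL}n+\max_jW_{g_j}\le\frac{6KL}n+\frac2{n\lambda}\log\sum_{j}e^{n\lambda W_{g_j}/2}.
\]
Jensen's inequality and~\eqref{eq:mgf} give $\E\,m_{\hat f}\le K(6L+2\kappa\log M_n)/n$. Finally, $\Delta R_\phi(\hat f)=\inf_{\cF}\Delta R_\phi+m_{\hat f}$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:nested}}

The first inequality holds because $\cR(\Gamma)=1-\int_\Gamma p\,d\mu$ and $0\le p\le1$. Since $\Gamma$ and $A$ are nested and $\mu(\Gs)=\beta$,
\[
d(\Gamma,A)=|\mu(\Gamma)-\mu(A)|\le|\mu(\Gamma)-\beta|+|\mu(\Gs)-\mu(A)|\le|\mu(\Gamma)-\beta|+d(A,\Gs).
\]
The second inequality now follows from $d(\Gamma,\Gs)\le d(\Gamma,A)+d(A,\Gs)$. \qed

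\subsection{Proof of Proposition~\ref{prop:fixed}}

All pointwise statements below hold $\mu$-almost everywhere. We have $Q_f\ge Q_{f^*}$, since otherwise replacing $f^*$ by $f$ on $\{Q_f<Q_{f^*}\}$ would lower its $\phi$-risk. On the set $D=\{f\ge\theta\}\,\triangle\,\{f^*\ge\theta\}$, the number $\theta$ lies between $f$ and $f^*$. Convexity gives $Q_\theta\le\max\{Q_f,Q_{f^*}\}=Q_f$ there, and so $|p-\tau|^s\le c_0(Q_f-Q_{f^*})$ on $D$ by (C). Therefore
\[
\1_D\le\1_{\{|p-\tau|\le t\}}+c_0\,t^{-s}(Q_f-Q_{f^*}).
\]
Integrating with respect to $\mu$ gives the result. \qed

\subsection{Proof of Proposition~\ref{prop:size}}

We work conditionally on $\mathcal D_n$. Fix $v\in(0,K)$. By (A2), there is $t$ with $\mu(\hat f\ge t)=v$. Then $\hat G(t)$ is an average of $N$ independent variables with values in $[0,K]$ and mean $v$, so its variance is at most $\sigma^2=K^2/(4N)$. Since $\hat G$ is nonincreasing,
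\begin{align*}
\hat G(t)\le\beta&\ \Longrightarrow\ \Gh\supset\{\hat f\ge t\}\ \Longrightarrow\ \cI(\Gh)\ge v,\\
\hat G(t)>\beta&\ \Longrightarrow\ \Gh\subset\{\hat f\ge t\}\ \Longrightarrow\ \cI(\Gh)\le v.
\end{align*}
Thus $\beta<v<\cI(\Gh)$ forces $\hat G(t)\le\beta$, and $\cI(\Gh)<v<\beta$ forces $\hat G(t)>\beta$. In both cases $|\hat G(t)-v|\ge|v-\beta|$. By Fubini's theorem and Chebyshev's inequality,
\begin{align*}
\E\,|\cI(\Gh)-\beta|
&=\int_0^K\mathbf P\big(v\text{ lies strictly between }\beta\text{ and }\cI(\Gh)\big)\,dv\\
&\le\int_{\mathbb R}\min\Big\{1,\frac{\sigma^2}{(v-\beta)^2}\Big\}\,dv=4\sigma=\frac{2K}{\sqrt N}.
\end{align*}
This bound does not depend on $\mathcal D_n$, so it also holds unconditionally. \qed

\subsection{Proof of Theorem~\ref{th:main}}

Since $\hat G$ is nonincreasing, $\Gh$ is the preimage under $\hat f$ of an upper half-line. So is $A=\{\hat f\ge\theta\}$, and the two sets are therefore nested. By (A1) and (M), $\mu(|p-\tau|\le t)\le c_2Kt^\alpha$. Propositions~\ref{prop:nested}, \ref{prop:fixed} and~\ref{prop:size}, together with Lemma~\ref{lm:erm}, give for every $t>0$
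\[
\E\,|\Delta\cR(\Gh)|\le\E\,d(\Gh,\Gs)\le\frac{2K}{\sqrt N}+2c_2Kt^\alpha+2c_0\,t^{-s}r_n.
\]
For $t=(r_n/K)^{1/(\alpha+s)}$, both $Kt^\alpha$ and $t^{-s}r_n$ equal $K^{1-\gamma}r_n^\gamma$, which proves~\eqref{eq:main}. If $M_n\ge2$, then $6L\le9L\log M_n$, and~\eqref{eq:DH} follows. \qed

\end{document}
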